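# On the Gap Between the BICM Capacity and the Shannon Capacity in Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract**—The bit-interleaved coded modulation (BICM) capacity is studied with no restriction on the dimension $N$, size, input alphabet, or binary labeling of the constellation. The bits are independent, with probabilities bounded away from zero and one. It is shown that no constellation is close to the Shannon capacity at two different signal-to-noise ratios (SNRs): at one of them, it loses a positive rate per dimension that does not depend on the constellation. Consequently, BICM is bounded away from the ergodic capacity whenever the fading gain is constant over a symbol and has more than one nonzero level, as in Rayleigh fading. Without fading, the smallest gap at a single SNR is shown to be of exact order $\sqrt{(\log N)/N}$ per dimension. These results follow from one structural theorem. A constellation that approaches both the Gaussian capacity and the Gaussian minimum mean square error must be close to a linear projection of a hypercube, given a negligible amount of side information. Cramér's decomposition theorem then rules it out.

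## I. Introduction

Shannon determined the capacity of the additive white Gaussian noise (AWGN) channel in 1948 [1]. With a receiver that operates on symbols, finite constellations are no obstacle to reaching it. A finely quantized Gaussian input is close to capacity on any given bounded range of signal-to-noise ratios (SNRs) [2], and hence also on fading channels.

Most practical receivers operate on bits instead. Bit-interleaved coded modulation (BICM) was proposed for the Rayleigh channel by Zehavi [3] and analyzed by Caire, Taricco, and Biglieri [4]. Its figure of merit, the BICM capacity, is the sum of the mutual informations between the individual bits and the channel output. This is also the rate of multilevel coding with parallel decoding [5] and the generalized mutual information of the bitwise decoder [6].

Optimal constellations for BICM have mostly been analyzed at extreme SNRs. Agrell and Alvarado [7] proved that a constellation with equiprobable bits is first-order optimal at zero SNR exactly when it is a linear projection of a hypercube. They also introduced the maximum BICM capacity, observed numerically that shaping removes most of the gap to capacity, and left the optimization at positive rates open. Shaping at low SNR was treated in [8], and high SNR in [9]. At intermediate SNRs, large, shaped, and multidimensional constellations have been studied numerically [10]–[12].

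This leaves a basic question: is the loss of BICM a defect of the known constellations, or of the bitwise receiver? A converse must account for the fact that a long block code is itself a constellation, whose BICM capacity is close to the AWGN capacity at its design SNR. We know of no earlier converse that is uniform in the dimension.

In this paper, we answer the question for independent bits whose probabilities are bounded away from zero and one. No constellation is close to capacity at two SNRs (Theorem 7). On a fading channel, a loss per dimension remains however large the dimension is (Theorem 8). At one SNR, the best $N$-dimensional constellation loses $\Theta(\sqrt{N\log N})$ nats per symbol (Theorem 10). All three results rest on Theorem 2, which says that a constellation close to capacity must have a minimum mean square error (MMSE) well below that of a Gaussian input.

It is known that the MMSE of a good code drops at its design SNR [13], [14], and the drop was studied at finite length in [15]. There, it is caused by reliable decoding of the codeword. Theorem 2 assumes no reliability of any bit and no bound on the number of bits.

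## II. Preliminaries

### A. Notation Convention

Vectors are columns, and information is measured in nats. We write $D(\cdot\|\cdot)$ for relative entropy and $\mathcal W_2$ for the quadratic Wasserstein distance. The operator, Frobenius, and nuclear norms are $\|\cdot\|_{\rm op}$, $\|\cdot\|_{\rm F}$, and $\|\cdot\|_*$.

The *soft rank* of a matrix $A$ with singular values $\sigma_j$ is
$$\operatorname{sr}(A)\triangleq\sum_j\min\{1,\sigma_j^2\}=\min_{A_1+A_2=A}\bigl(\operatorname{rank}A_1+\|A_2\|_{\rm F}^2\bigr),\tag{1}$$
where the equality is the Eckart–Young theorem. Hence $\operatorname{sr}(\sum_{i=1}^nA_i)\le n\sum_i\operatorname{sr}(A_i)$, multiplication by a contraction does not increase the soft rank, and $\|A\|_{\rm F}^2\le\max\{1,\|A\|_{\rm op}^2\}\operatorname{sr}(A)$.

### B. Constellations and Input Distributions

A number $p\in(0,1/2]$ is fixed throughout, and all constants may depend on it. An $N$-dimensional *constellation* $\Omega$ consists of

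- independent bits $B=(B_1,\dots,B_m)\in\{\pm1\}^m$ with $p\le\Pr\{B_k=1\}\le1-p$, and
- a mapper $\Phi:\{\pm1\}^m\to\mathbb R^N$ with $\mathbb E\|\Phi(B)\|^2\le N$.

The number $m$ is arbitrary, and $p=1/2$ gives standard BICM. The mapper specifies both the input alphabet and the labeling. It need not be one-to-one, so shaping by many-to-one mappings is included.

### C. System Model

At an SNR of $s$ per real dimension, the channel is
$$Y=HX+Z,\qquad X=\sqrt s\,\Phi(B),\qquad Z\sim\mathcal N(0,I_N).\tag{2}$$
Here $B$, $H$, and $Z$ are independent. The scalar $H$ has a finite second moment and is known only to the receiver. Except in Sec. V-B, we take $H=1$.

Let $\hat X(y)=\mathbb E[X|Y=y]$, and abbreviate $\hat X(Y)$ by $\hat X$. Direct differentiation gives
$$\nabla\log p_Y(y)=\hat X(y)-y,\qquad \nabla\,\mathbb E[g(B)|Y=y]=\operatorname{cov}(X,g(B)|Y=y).\tag{3}$$

### D. Gaussian and Product Distributions

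For $q=\mathcal N(0,vI_N)$ and a smooth density $P$, the inequalities of Talagrand [16] and Gross [17] are
$$\frac{\mathcal W_2^2(P,q)}{2v}\le D(P\|q)\le\frac v2\,\mathbb E_P\Bigl\|\nabla\log\frac Pq\Bigr\|^2.\tag{4}$$
Cramér's theorem [18] states that if a sum of two independent random variables is Gaussian, then each is Gaussian or constant.

We describe a bit with mean $\mu$ by its *angle* $\theta=\arcsin\mu$. If a law $P$ on $\{\pm1\}^m$ has marginals $P_k$ and $Q=\prod_kQ_k$, then
$$D(P\|Q)=D\Bigl(P\Big\|\prod_kP_k\Bigr)+\sum_kD(P_k\|Q_k).\tag{5}$$
Two product laws $Q,Q'$ with angle vectors $\theta,\theta'$ satisfy
$$\sum_b\sqrt{Q(b)Q'(b)}=\prod_k\cos\frac{\theta_k-\theta_k'}2\le e^{-\|\theta-\theta'\|^2/8}.\tag{6}$$
By Jensen's inequality, every $P$ therefore satisfies
$$D(P\|Q)+D(P\|Q')\ge\tfrac14\|\theta-\theta'\|^2.\tag{7}$$

The next lemma uses Marton's sequential coupling [19].

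**Lemma 1 (Replacement by independent bits).** *Let $Q$ be a product law and $D=D(P\|Q)$. There is a coupling of $B\sim P$ and $B^\circ\sim Q$ such that every $N\times m$ matrix $V$ satisfies*
$$\mathbb E\|V(B-B^\circ)\|^2\le\|V\|_{\rm op}^2\bigl(4D+6\sqrt{ND}\bigr).\tag{8}$$

*Proof:* Generate the pairs $(B_k,B_k^\circ)$ in order, coupling $P(\cdot|B_1,\dots,B_{k-1})$ and $Q_k$ maximally. Let $d_k$ be the conditional mean of $B_k-B_k^\circ$ given the past. Its conditional second moment is $2|d_k|$. Pinsker's inequality and the chain rule give $\mathbb E\|d\|^2\le2D$.

The entries of $B-B^\circ-d$ are martingale differences. With $v_k$ the columns of $V$, the left side of (8) is thus at most $4D\|V\|_{\rm op}^2+4\sum_k\|v_k\|^2\mathbb E|d_k|$. Now use the Cauchy–Schwarz inequality and $\sum_k\|v_k\|^4\le N\|V\|_{\rm op}^4$. ∎

We will apply the lemma conditionally, with $\|V\|_{\rm op}$ bounded and $\mathbb ED=o(N)$. The expected error in (8) is then $o(N)$. If $Q$ has mean $\mu$, then for any vector $c$,
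$$\mathbb E\|VB^\circ+c\|^2=\sum_k\|v_k\|^2(1-\mu_k^2)+\|V\mu+c\|^2.\tag{9}$$

## III. Capacity of Coded Modulation Systems

### A. CM and BICM Capacities

The AWGN capacity per dimension, the coded modulation (CM) capacity, and the BICM capacity are
$$C(s)=\tfrac12\log(1+s),\qquad I^{\rm CM}_\Omega(s)=I(B;Y),\qquad I^{\rm BI}_\Omega(s)=\sum_{k=1}^mI(B_k;Y).$$
Let $Q_y$ be the product of the marginals of $P_{B|Y=y}$. Since the bits are independent, the difference between the last two capacities is the conditional total correlation (see, e.g., [20]),
$$L\triangleq I^{\rm CM}_\Omega(s)-I^{\rm BI}_\Omega(s)=\mathbb E\,D(P_{B|Y}\|Q_Y).\tag{10}$$

### B. The Capacity Gap and the MMSE Deficit

With $\operatorname{mmse}_\Omega(s)=\mathbb E\|\Phi(B)-\mathbb E[\Phi(B)|Y]\|^2$, define the *capacity gap* and the *MMSE deficit* as
$$\Delta_\Omega(s)\triangleq NC(s)-I^{\rm BI}_\Omega(s),\qquad S_\Omega(s)\triangleq\frac N{1+s}-\operatorname{mmse}_\Omega(s).$$
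Linear estimation shows that $S_\Omega\ge0$. The identity $dI^{\rm CM}_\Omega/ds=\frac12\operatorname{mmse}_\Omega$ of [21] gives
$$\Delta_\Omega(s)=L+\frac12\int_0^sS_\Omega(t)\,dt.\tag{11}$$

**Theorem 2 (No tangency at positive SNR).** *For every compact interval $\mathcal S\subset(0,\infty)$, there is an $\varepsilon>0$ such that*
$$\Delta_\Omega(s)+S_\Omega(s)\ge\varepsilon N\tag{12}$$
*for all $s\in\mathcal S$, all $N\ge1$, and all $N$-dimensional constellations $\Omega$.*

*Proof:* See Sec. IV. ∎

**Example 1 (Both terms are needed).** A finely quantized Gaussian input makes $S_\Omega/N$ arbitrarily small. A long block code of rate just below $C(s)$ makes $\Delta_\Omega/N$ arbitrarily small (Theorem 10). Theorem 2 says that no constellation does both.

## IV. BICM for Asymptotically High Dimensions

### A. Tangent Sequences

Suppose that Theorem 2 is false. Then there are constellations and SNRs for which $(\Delta_\Omega+S_\Omega)/N\to0$. Cartesian powers of a constellation preserve this ratio, so we may assume that $N\to\infty$. We may also assume that the SNRs converge to some $s>0$. We call this a *tangent sequence*. It is fixed in this section and in Appendices A–C, and we pass to subsequences freely.

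Put $\kappa=s/(1+s)$ and $q=\mathcal N(0,(1+s)I_N)$. For random vectors, write $A\doteq A'$ if $\mathbb E\|A-A'\|^2=o(N)$. A tangent sequence satisfies
$$L=o(N),\qquad D(P_Y\|q)=o(N),\qquad \mathbb E\|X-\hat X\|^2=\kappa N+o(N),\qquad \hat X\doteq\kappa Y.\tag{13}$$
The first and third relations are immediate. The second holds because $D(P_Y\|q)\le NC(s)-I(B;Y)+o(N)$. The last follows from the third, the orthogonality principle, and $\mathbb E\|X-\kappa Y\|^2\le\kappa N+o(N)$.

Let $\mu(y)$ and $\theta(y)$ be the means and angles of $Q_y$, and let $\mu^0$ and $\theta^0$ be those of $P_B$. The argument $Y$ is often omitted. Define
$$a_k(y)=\pi/2-|\theta_k(y)|,\qquad \Lambda(y)=\operatorname{diag}(\cos\theta_k(y)).$$
A small $a_k$ means that bit $k$ is almost known. Note that $\cos\theta_k\ge a_k/2$. By (7),
$$\mathbb E\|\theta-\theta^0\|^2\le4\,\mathbb ED(Q_Y\|P_B)=4I^{\rm BI}_\Omega=O(N).\tag{14}$$
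The prior angles are at distance at least $a_0=\pi/2-\arcsin(1-2p)$ from $\pm\pi/2$. Along a subsequence, the limits
$$\nu(x)=\lim_{N\to\infty}N^{-1}\,\mathbb E\,\#\{k:a_k\le x\}\tag{15}$$
therefore exist and are finite for all rational $x\in(0,a_0/2]$. The function $\nu$ is nondecreasing.

### B. Tangent Sequences Are Projections of Hypercubes

The first lemma shows that the mapper is almost affine under each posterior. For a matrix function $V(y)$ and a small rational $\delta>0$, let $V^\delta(y)$ be $V(y)$ with the columns for which $a_k(y)\le\delta$ set to zero.

**Lemma 3 (Linearity under the posterior).** *There are measurable $N\times m$ matrix functions $V(y)$ with the following properties.*

- *(a) $\|V\Lambda\|_{\rm op}\le1$, and hence $\|V^\delta\|_{\rm op}\le2/\delta$.*
- *(b) $X-\hat X\doteq V(Y)(B-\mu)$.*
- *(c) $\displaystyle\lim_{\delta\to0}\limsup_{N\to\infty}N^{-1}\,\mathbb E\bigl[\operatorname{rank}(V-V^\delta)+\|X-\hat X-V^\delta(B-\mu)\|^2\bigr]=0$.*

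*Proof:* See Appendix A. ∎

The second lemma shows that this matrix hardly depends on the noise.

**Lemma 4 (Stability).** *If $Y$ and $Y'$ are conditionally independent channel outputs given $B$, then $\mathbb E\operatorname{sr}(V(Y)-V(Y'))=o(N)$.*

*Proof:* See Appendix B. ∎

Stability does not make $V$ constant, since a few reliably received bits could select a rotation of all the others. We remove such ambiguities by conditioning. This is in the spirit of the pinning method [22] and of the decompositions into mixtures in [23].

Call a random variable $W$ *light* if $W$–$B$–$Y$ is a Markov chain and $I(W;B)=o(N)$. Given a light $W_0$, let $(W_0,B^{(0)},Y^{(0)})$ have the law of $(W_0,B,Y)$. For $i\ge1$, draw $B^{(i)}$ from $P_{B|W_0,Y=Y^{(i-1)}}$, and obtain $Y^{(i)}$ by transmitting $B^{(i)}$ with fresh noise. Both $(W_0,B^{(i)},Y^{(i)})$ and $(W_0,B^{(i)},Y^{(i-1)})$ have the law of $(W_0,B,Y)$.

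**Lemma 5 (Forgetting).** *For any integers $n=n_N\to\infty$, there is an $i=i_N\in\{1,\dots,n\}$ such that $W=(W_0,Y^{(0)})$ is light for $(B,Y)=(B^{(i)},Y^{(i)})$.*

*Proof:* The Markov property holds by construction. We have
$$I(Y^{(0)};B^{(i)}|Y^{(i)},W_0)=I(Y^{(0)};B^{(i)}|W_0)-I(Y^{(0)};Y^{(i)}|W_0).$$
By data processing, the sum of these terms over $i=1,\dots,n$ is at most $I(B;Y)=O(N)$. For some $i$, therefore,
$$I(W;B|Y)\le I(W_0;B)+O(N/n)=o(N).$$
It follows that $\mathbb ED(P_{B|Y,W}\|Q_Y)=I(W;B|Y)+L=o(N)$. By (5) and Pinsker's inequality, $\mathbb E[B|Y,W]\doteq\mu$.

Take conditional expectations given $(Y,W)$ in Lemma 3(c) and let $\delta\to0$. This gives $\mathbb E[X|Y,W]\doteq\hat X\doteq\kappa Y$. Applying (3) and (4) conditionally on $W$,
$$I(W;Y)\le\mathbb ED(P_{Y|W}\|q)\le\tfrac{1+s}2\,\mathbb E\bigl\|\mathbb E[X|Y,W]-\kappa Y\bigr\|^2=o(N).$$
Thus $I(W;B)=I(W;Y)+I(W;B|Y)=o(N)$. ∎

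Two applications of Lemma 5 fix first the matrix and then the offset of the affine map. The result is a positive-SNR counterpart of the hypercube theorem of [7].

**Lemma 6 (Projection of a hypercube).** *For every $\eta>0$, there are a constant $K$, a light $W$, and an orthogonal projection $\Pi$, a matrix $F$, and a vector $c$, all three functions of $W$, such that for large $N$,*
$$\Pi X\doteq FB+c,\qquad\|F\|_{\rm op}\le K,\qquad\mathbb E\operatorname{rank}\Pi\ge(1-\eta)N.$$

*Proof:* See Appendix C. ∎

### C. Proof of Theorem 2

Since $s>\kappa$, we can apply Lemma 6 with $\gamma\triangleq s(1-\eta)-\kappa>0$. Let $f_k$ be the columns of $F$. Let $B^\circ\sim P_B$ be independent of $(W,Z)$, and put $Y^\circ=FB^\circ+c+\Pi Z$.

Because $W$ is light, $\mathbb ED(P_{B|W}\|P_B)=o(N)$ and $\mathbb ED(P_{Y|W}\|q)=I(W;Y)+D(P_Y\|q)=o(N)$. Lemma 1 couples $Y^\circ$ with $\Pi Y$, and (4) couples $\Pi Y$ with a Gaussian vector. Hence
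$$\mathbb E\,\mathcal W_2^2\bigl(P_{Y^\circ|W},\,\mathcal N(0,(1+s)\Pi)\bigr)=o(N).\tag{16}$$
Comparing the total variances of the two laws in (16) gives
$$\mathbb E\sum_k\|f_k\|^2\cos^2\theta^0_k=s\,\mathbb E\operatorname{rank}\Pi+o(N).$$
Also $\mathbb ED(P_{B|W,Y}\|Q_Y)=o(N)$. Lemma 1 and (9), applied given $(W,Y)$, yield
$$\mathbb E\sum_k\|f_k\|^2\cos^2\theta_k\le\mathbb E\|\Pi(X-\hat X)\|^2+o(N)\le\kappa N+o(N).$$
Subtracting,
$$\mathbb E\sum_k\|f_k\|^2\min\{1,|\theta_k-\theta_k^0|\}\ge\gamma N-o(N).\tag{17}$$
The columns with $\|f_k\|\le t$ contribute at most $tK\sqrt N\,\mathbb E\|\theta-\theta^0\|$ to (17). By (14), this is below $\gamma N/2$ for a small fixed $t>0$. The set $\mathcal I=\{k:\|f_k\|>t\}$ therefore satisfies
$$\mathbb E|\mathcal I|\ge\gamma N/(2K^2)-o(N).\tag{18}$$

Fix $W$ and $k\in\mathcal I$. Then $\langle f_k,Y^\circ\rangle$ is the sum of $\|f_k\|^2B_k^\circ$ and an independent variable, with $t^2\le\|f_k\|^2\le K^2$. There is a constant $c_0>0$ such that every sum of this kind has squared $\mathcal W_2$-distance at least $c_0$ from every $\mathcal N(0,v)$ with $v\le(1+s)K^2$.

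To see this, suppose that the distance tends to zero along some sequence. The second summands are then tight. A subsequential limit writes a Gaussian or constant variable as an independent sum with a nondegenerate two-point summand, contrary to Cramér's theorem.

Let $Y^*$ be the Gaussian vector in an optimal coupling for (16). Then
$$c_0\,\mathbb E|\mathcal I|\le\mathbb E\sum_k\langle f_k,Y^\circ-Y^*\rangle^2\le K^2\,\mathbb E\|Y^\circ-Y^*\|^2=o(N).$$
This contradicts (18), so no tangent sequence exists. ∎

## V. The Gap of Optimal Constellations

### A. Two SNRs

**Theorem 7 (BICM is not universal).** *Let $\mathcal S_1,\mathcal S_2\subset(0,\infty)$ be disjoint compact intervals. There is an $\varepsilon>0$ such that*
$$\Delta_\Omega(s_1)+\Delta_\Omega(s_2)\ge\varepsilon N$$
*for all $s_1\in\mathcal S_1$, $s_2\in\mathcal S_2$, all $N$, and all $N$-dimensional constellations $\Omega$.*

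*Proof:* Let $\mathcal S_1$ be the lower interval. Choose $\varepsilon_0>0$, no larger than the distance between the intervals, such that (12) holds on $\mathcal S_1$ with constant $2\varepsilon_0$.

If $\Delta_\Omega(s_1)<\varepsilon_0N$, then $S_\Omega(s_1)\ge\varepsilon_0N$. The MMSE is nonincreasing, so $S_\Omega(s_1+x)\ge(\varepsilon_0-x)N$ for $x\ge0$. By (11), $\Delta_\Omega(s_2)\ge\varepsilon_0^2N/4$. ∎

### B. Fading Channels

The ergodic capacity of (2) is $\mathbb EC(H^2s)$ per dimension. The BICM capacity is $\sum_kI(B_k;Y|H)=\mathbb EI^{\rm BI}_\Omega(H^2s)$.

**Theorem 8 (Fading forces a loss).** *Let $s>0$. Then*
$$\sup_{N\ge1}\ \sup_\Omega\ \frac1N\,\mathbb EI^{\rm BI}_\Omega(H^2s)<\mathbb EC(H^2s)$$
*if and only if the support of $H^2$ contains at least two positive points.*

*Proof:* If it does, there are disjoint compact intervals $\mathcal S_1,\mathcal S_2\subset(0,\infty)$, each containing $H^2s$ with probability at least some $\pi_0>0$. By Theorem 7, any given $\Omega$ has $\Delta_\Omega\ge\varepsilon N/2$ throughout one of them. Since $\Delta_\Omega\ge0$ everywhere, $\mathbb E\Delta_\Omega(H^2s)\ge\pi_0\varepsilon N/2$.

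Otherwise, at most one positive SNR occurs, and the upper bound in Theorem 10 below gives equality. ∎

**Example 2 (Rayleigh, Rice, and Nakagami fading).** The condition holds for all these channels. At every positive SNR, BICM is therefore bounded away from their ergodic capacity, uniformly over all dimensions, alphabets, and labelings. The CM capacity approaches the ergodic capacity already for $N=1$.

### C. The Gap as a Function of the Dimension

At one SNR, the gap per dimension can vanish. To find out how fast, we show that the BICM capacity of a very good constellation cannot collapse immediately below its design SNR.

**Lemma 9 (A small decrease of the SNR).** *Fix $s>0$. Consider constellations with $N\to\infty$ and $\Delta_\Omega(s)\le N^{2/3}$, and numbers $\sigma=\sigma_N$ with $1\le\sigma^2\le1+\frac12\sqrt{(\log N)/N}$. Then $\Delta_\Omega(s/\sigma^2)=o(N)$.*

*Proof:* See Appendix D. ∎

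**Theorem 10 (Exact order of the gap).** *For every $s>0$, there are $c_1,c_2>0$ such that for all $N\ge1$,*
$$c_1\sqrt{N\log(N+1)}\le NC(s)-\sup_\Omega I^{\rm BI}_\Omega(s)\le c_2\sqrt{N\log(N+1)},$$
*where the supremum is over all $N$-dimensional constellations.*

*Proof:* It suffices to consider large $N$. For the remaining $N$, the gap is finite, and Cartesian powers show that it is positive.

For the lower bound, we may assume $\Delta_\Omega(s)\le N^{2/3}$. Let $\varepsilon$ be the constant of Theorem 2 for $[s/2,s]$, and let $\eta_N=\frac12\sqrt{(\log N)/N}$. Lemma 9 applies to every sequence of constellations and of values of $\sigma$. Thus, for large $N$, all such $\Omega$ have $\Delta_\Omega\le\varepsilon N/2$ throughout $[s/(1+\eta_N),s]$. By Theorem 2, $S_\Omega\ge\varepsilon N/2$ on this interval. Now (11) gives
$$\Delta_\Omega(s)\ge\frac{\varepsilon N}4\cdot\frac{s\eta_N}{1+\eta_N}\ge\frac{\varepsilon s}{16}\sqrt{N\log N}.$$

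The upper bound is a standard random coding argument. Use equiprobable bits, and draw $2^m$ points independently from $\mathcal N(0,s'I_N)$, where
$$s'=s(1-1/N),\qquad m=\bigl\lfloor(NC(s')-K\sqrt{N\log N})/\log2\bigr\rfloor.$$
By Shannon's achievability bound (see [24]), the mean symbol error probability is at most $\Pr\{\imath\le m\log2+\log N\}+1/N$. Here the information density $\imath$ is a sum of $N$ independent, uniformly subexponential terms of mean $C(s')$. For a large constant $K$, Bernstein's inequality makes the bound at most $2/N$.

By Chebyshev's inequality, the average energy exceeds $sN$ with probability at most $2N2^{-m}$. Some admissible constellation therefore has symbol error probability at most $4/N$. Fano's inequality for each bit gives $I^{\rm BI}_\Omega(s)\ge m\log2-O(\log N)$. ∎

**Corollary 11.** *The smallest dimension in which the BICM capacity comes within $\delta$ nats per dimension of the AWGN capacity is $\Theta(\delta^{-2}\log(1/\delta))$ as $\delta\to0$.*

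The upper bound in Theorem 10 uses only hard decisions on a block code. Thus soft bit metrics, combined with the best alphabet and labeling, improve the gap by at most a constant factor.

## VI. Conclusions

We showed that the BICM capacity can approach the Shannon capacity only if the MMSE stays a constant per dimension below its Gaussian value. A sequence of constellations can therefore approach capacity at no more than one positive SNR. At that SNR, the optimal gap per dimension has order $\sqrt{(\log N)/N}$. Under Rayleigh and similar fading, it does not vanish at all.

The constants in the converses come from a compactness argument. They are not explicit and may be small. They also depend on $p$, and nothing is claimed for bit probabilities tending to zero, for dependent bits [25], or for iterative demapping. Theorem 8 concerns fading that is common to the coordinates of a symbol. Explicit constants, including the leading constant in Theorem 10, remain to be found.

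## Appendix A: Proof of Lemma 3

We linearize $\theta$ on a small noise scale and show that almost all singular values of its derivative are at least about $\sqrt\kappa$. This derivative then yields $V$.

### A. Local Expansion of the Angles

For $0\le\rho<1$, let $Y'=X+\rho Z+\sqrt{1-\rho^2}Z'$, with $Z'$ an independent copy of $Z$. The vector $Y'-\rho Y$ is a Gaussian observation of $X$ with independent noise, so $I(B;Y'|Y)\le(1-\rho)\mathbb E\|X\|^2/2$. Apply (7) to $P_{B|Y,Y'}$, $Q_Y$, and $Q_{Y'}$:
$$\mathbb E\|\theta(Y)-\theta(Y')\|^2\le8\bigl(L+I(B;Y'|Y)\bigr)\le4s(1-\rho)N+o(N).$$
Given $B$, expand $\theta(X+Z)$ in Hermite polynomials of $Z$. Let $Nw_{d,N}$ be the expected squared norm of the part of degree $d\ge1$. The last inequality reads
$$\sum_d(1-\rho^d)w_{d,N}\le2s(1-\rho)+o(1).$$
Along a subsequence, $w_{d,N}\to w_d$ for every $d$. Letting $\rho\to1$ gives $\sum_ddw_d\le2s$. Taking $\rho=1-1/d_0$ gives $\limsup_N\sum_{d>d_0}w_{d,N}\le4s/d_0$.

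For $0<\tau<1$, write $Z=\sqrt{1-\tau}Z_0+\sqrt\tau G$, with $Z_0$ and $G$ independent standard Gaussian vectors. Put $U=(B,Z_0)$ and
$$\theta=\mathbb E[\theta|U]+\sqrt\tau M^{\rm T}G+r,\qquad M\triangleq\tau^{-1/2}\,\mathbb E[G\theta^{\rm T}|U].$$
The remainder $r$ is the part of degree at least two in $G$. A Hermite component of degree $d$ in $Z$ divides its squared norm among the degrees in $G$ according to the binomial law with parameters $d$ and $\tau$. Hence
$$e(\tau)\triangleq\limsup_N\frac{\mathbb E\|r\|^2}N\le\sum_dw_d\min\{1,d^2\tau^2\}.$$
It follows that $\sum_{j\ge1}2^je(2^{-j})\le4\sum_ddw_d<\infty$. There is thus a sequence of dyadic $\tau\to0$ along which $e(\tau)\log(1/\tau)/\tau\to0$. From now on, $\tau$ belongs to this sequence.

Call a quantity $x$ *negligible* if $\limsup_N|x|/(\tau N)\to0$ as $\tau\to0$. Both $L$ and $\log(1/\tau)\,\mathbb E\|r\|^2$ are negligible. The constants in the $O(\cdot)$ terms involving $N$ below depend only on $p$ and $s$.

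### B. A Lower Bound on the Local Information

Fix $\eta\in(0,\kappa)$. Let $\Pi$ project onto the eigenspaces of $MM^{\rm T}$ with eigenvalues at most $\kappa-\eta$, and let $n=\operatorname{rank}\Pi$. We will prove that
$$\lim_{\tau\to0}\limsup_N\ \mathbb En/N=0.\tag{19}$$

Put $U'=(U,(I-\Pi)G)$. Draw $B'$ from $P_{B|Y}$, independently of everything else given $Y$, and let $X'$ be its channel input. The vector
$$\xi=\Pi\bigl(X'-\kappa(Y-\sqrt\tau\,\Pi G)\bigr)$$
is a function of $(U',B')$. By (13), $\mathbb E\langle\Pi G,\xi\rangle=\kappa\sqrt\tau\,\mathbb En+o(N)$. By (3), Gaussian integration by parts, and (13),
$$\mathbb E\operatorname{tr}\bigl(\Pi\operatorname{cov}(X|Y)\bigr)=\tau^{-1/2}\,\mathbb E\langle\Pi G,\hat X\rangle=\kappa\,\mathbb En+o(N).$$
Therefore $\mathbb E\|\xi\|^2=\kappa(1+\kappa\tau)\mathbb En+o(N)$.

Given $U'$, the vector $\Pi G$ is standard Gaussian on the range of $\Pi$. The first inequality in (4) then gives
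$$\begin{aligned}I(B';G|U')&\ge\tfrac12\,\mathbb E\bigl\|\mathbb E[\Pi G|U',B']\bigr\|^2\\&\ge\sqrt\tau\,\mathbb E\langle\Pi G,\xi\rangle-\tfrac\tau2\,\mathbb E\|\xi\|^2=\tfrac12\kappa\tau(1-\kappa\tau)\,\mathbb En-o(N).\end{aligned}\tag{20}$$

### C. An Upper Bound on the Local Information

Let $d(\alpha,\beta)$ be the relative entropy between bits with angles $\alpha$ and $\beta$, and let $h(\beta)=\operatorname{artanh}(\sin\beta)$. Since $\partial_\alpha d=(h(\alpha)-h(\beta))\cos\alpha$ and $h'=1/\cos$,
$$d(\alpha,\beta)=\int_\beta^\alpha\!\!\int_\beta^x\frac{\cos x}{\cos y}\,dy\,dx\le\frac{(\alpha-\beta)^2}2\left(1+\min\Bigl\{\frac{|\alpha-\beta|}{\cos\beta},\,h(|\beta|)\Bigr\}\right).\tag{21}$$
To verify the inequality, note that the integrand exceeds one only when $y$ lies between $0$ and $\beta$. The excess is then at most $|x-y|/\cos y\le|\alpha-\beta|/\cos\beta$, which gives the first bound. Integrating $|x-y|/\cos y$ first in $x$ gives the second.

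Write $\theta=t+\ell+r$, where $\ell=\sqrt\tau M^{\rm T}\Pi G$ and $t$ is a function of $U'$. Given $U'$, each $\ell_k$ is $\mathcal N(0,\sigma_k^2)$, with
$$\sigma_k^2\le\tau,\qquad\sum_k\sigma_k^2\le\tau(\kappa-\eta)n,\qquad\mathbb E\bigl[|\ell_k|^3\big|U'\bigr]\le2\sqrt\tau\,\sigma_k^2.$$
Fix $R\ge1$, and take $\tau$ so small that $4R\sqrt\tau\le a_0/2$. Put $\omega=\sqrt\tau/R$. Let $\tilde t_k$ be $t_k$ clipped to $[-\pi/2+\omega,\pi/2-\omega]$, and let $\lambda=h(\pi/2-\omega)$. For fixed $R$, $\lambda$ has order $\log(1/\tau)$, so $\lambda\,\mathbb E\|r\|^2$ is negligible.

Use the product law with angles $\tilde t$ as a reference for $B'$. By (5) and (10),
$$I(B';G|U')\le L+\mathbb E\sum_kd(\theta_k,\tilde t_k).\tag{22}$$

Call $k$ *interior* if $|t_k|\le\pi/2-R\sqrt\tau$, and *exterior* otherwise. For interior $k$, we have $\tilde t_k=t_k$ and $\cos t_k\ge R\sqrt\tau/2$. Separating the cases $|\ell_k|\le|r_k|$ and $|\ell_k|>|r_k|$ in (21),
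$$d(\theta_k,\tilde t_k)\le\tfrac12(\ell_k+r_k)^2+2\lambda r_k^2+\frac{8|\ell_k|^3}{R\sqrt\tau}.$$
Up to a negligible term, the interior bits thus contribute at most
$$\tfrac12\tau(\kappa-\eta)\,\mathbb En+16\tau N/R.\tag{23}$$

The expected number of exterior bits is $O(N)$, since (14) implies $\mathbb E\|t-\theta^0\|^2=O(N)$. For these bits, $|\theta_k-\tilde t_k|\le|\ell_k|+|r_k|+\omega$ and $\cos\tilde t_k\ge\omega/2$. Separating the cases $|r_k|\ge|\ell_k|+\omega$ and $|r_k|<|\ell_k|+\omega$ in (21),
$$d(\theta_k,\tilde t_k)\le2(1+\lambda)r_k^2+40\bigl(\omega^2+|\ell_k|^3/\omega\bigr).$$
Up to a negligible term, they contribute at most
$$O(\tau N/R^2)+80R\ \mathbb E\sum_{k\ \rm exterior}\sigma_k^2.\tag{24}$$

We claim that the last sum is negligible. By symmetry, consider an exterior $k$ with $t_k>0$. Put $z=\pi/2-t_k-\ell_k$, so that $z-r_k=\pi/2-\theta_k\ge0$. On the event $\{|\ell_k|\le\sigma_k\}$, we have $z\le2R\sqrt\tau$. On this event, either $|z|\le2|r_k|$, or $z>0$ and $z/2\le a_k\le3R\sqrt\tau$. Thus
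$$z^2\,\mathbf 1\{|\ell_k|\le\sigma_k\}\le4r_k^2+4a_k^2\,\mathbf 1\{a_k\le3R\sqrt\tau\}.$$
By the symmetry of $\ell_k$, the conditional mean of the left side given $U'$ is at least a positive absolute constant times $\sigma_k^2$. For rational $x$, splitting at a level $x'\to0$ in (15) gives
$$\limsup_N\frac1N\,\mathbb E\sum_ka_k^2\,\mathbf 1\{a_k\le x\}\le x^2\bigl(\nu(x)-\nu(0^+)\bigr),$$
which is $o(x^2)$ as $x\to0$. Taking $x\in[3R\sqrt\tau,4R\sqrt\tau]$ proves the claim.

Combine (20) with (22)–(24) and divide by $\tau N$. Letting $N\to\infty$, then $\tau\to0$, and then $R\to\infty$ proves (19). Since $\|M\|_*\ge\sqrt{\kappa-\eta}\,(N-n)$ and $\eta$ is arbitrary,
$$\liminf_{\tau\to0}\liminf_N\ \mathbb E\|M\|_*/N\ge\sqrt\kappa.\tag{25}$$

### D. Construction of the Matrix

Let $\tilde M$ be $M$ with its nonzero singular values replaced by one, and let $\tilde m_k$ be its columns. Define
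$$V_\tau=\sqrt\kappa\,\tilde M\operatorname{diag}\bigl(\mathbf 1\{a_k>\tau\}/\cos\theta_k\bigr).$$
Let $u_k(y)$ be $\theta_k(y)$ clipped to $[-\pi/2+\tau,\pi/2-\tau]$. This is a Lipschitz function, and $\mathbb E\|u-\theta\|^2=O(\tau^2N)$. By (3) and integration by parts,
$$\begin{aligned}\mathbb E\langle X'-\hat X,V_\tau(B'-\mu)\rangle&=\sqrt\kappa\ \mathbb E\sum_k\langle\tilde m_k,\nabla u_k\rangle\\&=\sqrt{\kappa/\tau}\ \mathbb E\langle\tilde M^{\rm T}G,u\rangle=\sqrt\kappa\,\mathbb E\|M\|_*+O(\sqrt\tau N).\end{aligned}$$
Since $\|V_\tau\|_{\rm op}\le2/\tau$, Lemma 1 and (9), applied given $(U,Y)$, yield $\mathbb E\|V_\tau(B'-\mu)\|^2\le\kappa N+o(N)$. Together with (13) and (25), this gives
$$\lim_{\tau\to0}\limsup_N\ N^{-1}\,\mathbb E\|X'-\hat X-V_\tau(B'-\mu)\|^2=0.\tag{26}$$

Given $Y$, the matrix $\tilde M$ is independent of $B'$. We may therefore replace it by a measurable function of $Y$, chosen from a countable dense set of contractions to minimize the conditional error within $1$. Then (26) still holds, and $(B',Y)$ has the law of $(B,Y)$.

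Finally, put $V=V_{\tau_N}$, where $\tau_N\to0$ so slowly that three conditions hold:

- the normalized error in (26) tends to zero;
- $N^{-1}\mathbb E\#\{k:a_k\le\tau_N\}\to\nu(0^+)$;
- $\tau_N^{-2}(L+\sqrt{NL})=o(N)$.

Properties (a) and (b) follow. The nonzero columns of $V-V^\delta$ have $\tau_N<a_k\le\delta$, so their expected number is at most $N(\nu(\delta)-\nu(0^+))+o(N)$. By (a), Lemma 1, and (9), $\mathbb E\|(V-V^\delta)(B-\mu)\|^2$ is at most twice this number plus $o(N)$. This proves (c). ∎

## Appendix B: Proof of Lemma 4

Let $\psi_y(b)=\hat X(y)+V(y)(b-\mu(y))$. By Lemma 3(b),
$$\psi_Y(B)\doteq X\doteq\psi_{Y'}(B).\tag{27}$$
We show that $B$ remains so uncertain given $(Y,Y')$ that the two matrices must be close.

Fix $\delta$, and let $\mathcal G=\{k:a_k(Y)>\delta\}$. A subscript $\mathcal G$ selects entries or columns. The matrix $T=(\delta/2)V(Y)_{\mathcal G}$ is a contraction. Put $Z^\circ=Y'-\psi_Y(B)$. Given $(B,Y,Y')$, draw
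$$\zeta\sim\mathcal N(T^{\rm T}Z^\circ,\,I-T^{\rm T}T),\qquad\text{and set}\qquad\Gamma=(2/\delta)B_{\mathcal G}+\zeta.$$
Call the resulting joint law $P$.

Define a second law $P^\circ$ as follows. The vector $Y$ has the same distribution, $B\sim Q_Y$, and $Y'=\psi_Y(B)+Z^\circ$ with an independent standard Gaussian $Z^\circ$. The vectors $\zeta$ and $\Gamma$ are generated by the same rule as under $P$. By the chain rule,
$$D(P\|P^\circ)=L+\tfrac12\,\mathbb E\|X-\psi_Y(B)\|^2=o(N).\tag{28}$$

Under $P^\circ$ and given $Y$, the vectors $B$, $\zeta$, and $Z^\circ-T\zeta$ are independent, and $\zeta$ is standard Gaussian. Moreover, $Y'$ equals $T\Gamma+(Z^\circ-T\zeta)$ plus a function of $(Y,B_{\mathcal G^c})$. Given $\mathcal F=(Y,Y',B_{\mathcal G^c},\Gamma)$, the bits in $\mathcal G$ are therefore independent under $P^\circ$, with variances
$$\varsigma_k=\operatorname{sech}^2\bigl(\operatorname{artanh}\mu_k(Y)+2\Gamma_k/\delta\bigr).$$
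For each $t>0$, there is a constant $c(\delta,t)>0$ such that $\varsigma_k\ge c(\delta,t)$ whenever $|\zeta_k|\le t$.

All expectations below are under $P$. Let $A$ be $(V(Y)-V(Y'))_{\mathcal G}$ with its singular values truncated at one, and let $\alpha_k$ be its columns. This truncation is a left multiplication by a contraction. Applying the same contraction to (27) gives $AB_{\mathcal G}+c\doteq0$ for an $\mathcal F$-measurable vector $c$.

By (28) and the chain rule, $\mathbb ED(P_{B|\mathcal F}\|P^\circ_{B|\mathcal F})=o(N)$. Lemma 1 and (9) give $\mathbb E\sum_k\|\alpha_k\|^2\varsigma_k=o(N)$. Since $\|\alpha_k\|\le1$, the definition of $\zeta$ gives
$$\mathbb E\sum_k\|\alpha_k\|^2\zeta_k^2\le\mathbb E\|A\|_{\rm F}^2+\mathbb E\|Z^\circ\|^2\le3N$$
for large $N$. Splitting according to whether $|\zeta_k|\le t$,
$$\mathbb E\operatorname{sr}\bigl((V(Y)-V(Y'))_{\mathcal G}\bigr)=\mathbb E\|A\|_{\rm F}^2\le\frac{o(N)}{c(\delta,t)}+\frac{3N}{t^2}.$$
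As $t$ is arbitrary, this is $o(N)$.

By symmetry, the same holds for $\mathcal G'=\{k:a_k(Y')>\delta\}$, and hence for $\mathcal G'\setminus\mathcal G$. On the columns outside $\mathcal G\cup\mathcal G'$, the rank of $V(Y)-V(Y')$ is at most
$$\operatorname{rank}(V-V^\delta)(Y)+\operatorname{rank}(V-V^\delta)(Y').$$
Add the three parts using (1), and let $\delta\to0$ using Lemma 3(c). ∎

## Appendix C: Proof of Lemma 6

### A. The Matrix

Apply Lemma 5 with a constant $W_0$. Consecutive outputs of the chain have the law of $(Y,Y')$ in Lemma 4. Let $n\to\infty$ so slowly that $n^2\,\mathbb E\operatorname{sr}(V(Y)-V(Y'))=o(N)$. By (1), we obtain a light $W_1=Y^{(0)}$ and a matrix $U=V(Y^{(0)})$ with
$$\mathbb E\operatorname{sr}(U-V(Y))=o(N).\tag{29}$$

For fixed $\delta$, put $K_\delta=1+2/\delta$. Let $\Pi_\delta$ project onto the eigenspaces of $UU^{\rm T}$ with eigenvalues at most $K_\delta^2$. Since $\|V^\delta\|_{\rm op}\le K_\delta-1$, Weyl's inequality for singular values gives
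$$\mathbb E\operatorname{rank}(I-\Pi_\delta)\le\mathbb E\operatorname{sr}(U-V^\delta)\le2\,\mathbb E\operatorname{rank}(V-V^\delta)+o(N).\tag{30}$$
Now decompose
$$(\Pi_\delta U-V^\delta)\Lambda=\Pi_\delta(U-V)\Lambda+\Pi_\delta(V-V^\delta)\Lambda-(I-\Pi_\delta)V^\delta\Lambda.$$
The first term has operator norm at most $K_\delta+1$. By (29), its expected squared Frobenius norm is $o(N)$. The other two terms are contractions, so their squared Frobenius norms are at most their ranks. By (30) and Lemma 3(c),
$$\lim_{\delta\to0}\limsup_N\ N^{-1}\,\mathbb E\|(\Pi_\delta U-V^\delta)\Lambda\|_{\rm F}^2=0.$$

The matrix $\Pi_\delta U-V^\delta$ has operator norm at most $2K_\delta$, and $\mathbb ED(P_{B|W_1,Y}\|Q_Y)=o(N)$. Lemma 1, (9), and Lemma 3(c) therefore give
$$\lim_{\delta\to0}\limsup_N\ N^{-1}\,\mathbb E\|X-\hat X-\Pi_\delta U(B-\mu)\|^2=0.$$
Let $\delta_N\to0$ slowly enough, and put $U'=\Pi_{\delta_N}U$. This matrix is a function of $W_1$, and
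$$X-U'B\doteq g(W_1,Y),\qquad g(W_1,y)\triangleq\hat X(y)-U'\mu(y).\tag{31}$$

### B. The Offset

Apply Lemma 5 to a new chain with $W_0=W_1$. Choose $n\to\infty$ so slowly that $n^2$ times the mean square error in (31) is $o(N)$.

Relation (31) holds for both $(B^{(i)},Y^{(i)})$ and $(B^{(i)},Y^{(i-1)})$. The triangle inequality along the chain then gives
$$X\doteq U'B+g(W_1,Y^{(0)}),$$
where $W=(W_1,Y^{(0)})$ is light.

Fix $\delta$ so small that (30) is at most $\eta N$ for large $N$. For large $N$, we also have $\Pi_\delta U'=\Pi_\delta U$. The lemma holds with $\Pi=\Pi_\delta$, $F=\Pi_\delta U$, $c=\Pi_\delta\,g(W_1,Y^{(0)})$, and $K=K_\delta$. ∎

## Appendix D: Proof of Lemma 9

Let $P$ be the law of $(B,Y)$ for $Y=X+Z$, and let $P'$ be its law for $Y=X+\sigma Z$. The second channel is equivalent to (2) at SNR $s/\sigma^2$. The objects $Q_y$ and $\theta(y)$ are computed under $P$. Write $C=C(s)$, $\Delta=\Delta_\Omega(s)$, and $q=\mathcal N(0,(1+s)I_N)$.

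A Gaussian integral gives
$$\mathbb E_P(dP'/dP)^2=\bigl(1-(\sigma^2-1)^2\bigr)^{-N/2}\le N^{1/8+o(1)}.$$
By the Cauchy–Schwarz inequality,
$$P(\mathcal E)=O(N^{-1/3})\quad\Longrightarrow\quad P'(\mathcal E)\to0.\tag{32}$$

Let $R(b,y)=q(y)Q_y(b)$. Then $\log(dP/dR)=\imath-\jmath$, where
$$\imath=NC+\frac{\|Y\|^2}{2(1+s)}-\frac{\|Y-X\|^2}2,\qquad\jmath=\log\frac{Q_Y(B)}{P_B(B)}.$$
Taking expectations gives $D(P\|R)\le\Delta$. The negative part of a log-likelihood ratio has mean at most one, so $\mathbb E_P|\imath-\jmath|\le\Delta+2$. Data processing also gives, for every event $\mathcal E$,
$$P(\mathcal E)\le\frac{\Delta+\log2}{\log(1/R(\mathcal E))}.\tag{33}$$

By (33) and the chi-square tail bound, $\|Y\|^2/N\to1+s$ in $P$-probability. Hence $\|X\|^2/N\to s$ in probability, and so $\imath/N\to C$ under $P'$. Markov's inequality and (32) show that $(\imath-\jmath)/N\to0$ under $P'$. Thus $\jmath/N\to C$ in $P'$-probability.

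Let $K=8(C+1)$ and $\mathcal E=\{\|\theta-\theta^0\|^2>KN,\ \jmath\le2NC\}$. By (6), $\mathbb E_R[e^{-\jmath/2}|Y]\le e^{-\|\theta-\theta^0\|^2/8}$, so $R(\mathcal E)\le e^{-N}$. By (33) and (32), $P'(\mathcal E)\to0$. For each $\gamma\in(0,1)$, the event
$$\mathcal A=\{\|\theta-\theta^0\|^2\le KN,\ \jmath\ge N(C-\gamma)\}$$
therefore has $P'$-probability tending to one.

It remains to pass to expectations. If $\|\theta(y)-\theta^0\|^2\le KN$, let $\tilde Q_y$ be the product law with mean $\tilde\mu(y)=(1-\gamma)\mu(y)+\gamma\mu^0$. Otherwise, let $\tilde Q_y=P_B$ and $\tilde\mu(y)=\mu^0$. Put
$$\tilde\jmath=\log\frac{\tilde Q_Y(B)}{P_B(B)}=\sum_k\log(1+x_k),\qquad x_k=\frac{(\tilde\mu_k-\mu^0_k)(B_k-\mu_k^0)}{1-(\mu_k^0)^2}.$$
Nonnegativity of relative entropy, applied to each bit, gives $I^{\rm BI}_\Omega(s/\sigma^2)\ge\mathbb E_{P'}\tilde\jmath$. On $\mathcal A$, concavity of the logarithm gives $\tilde\jmath\ge(1-\gamma)\jmath$.

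Everywhere, $1+x_k\ge\gamma$ and $\sum_kx_k^2=O(N)$. Hence
$$\tilde\jmath\ge\sum_kx_k-\gamma^{-1}\sum_kx_k^2\ge\sum_kx_k-O(N/\gamma).$$
Under $P_B\times P'_Y$, Hoeffding's inequality gives $\mathbb E\exp\bigl((\sum_kx_k)^2/(K'N)\bigr)\le2$ for a constant $K'$. The variational formula for relative entropy then gives
$$\mathbb E_{P'}\Bigl(\sum_kx_k\Bigr)^2\le K'N\bigl(I^{\rm CM}_\Omega(s/\sigma^2)+\log2\bigr)=O(N^2).$$
By the Cauchy–Schwarz inequality, the complement of $\mathcal A$ contributes at least $-o(N)$ to $\mathbb E_{P'}\tilde\jmath$. Therefore
$$I^{\rm BI}_\Omega(s/\sigma^2)\ge(1-\gamma)(C-\gamma)N-o(N).$$
Since $\gamma$ is arbitrary and $C(s/\sigma^2)\le C$, the lemma follows. ∎
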